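\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf{B}_+}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cha}{char}

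\begin{document}

\title[Seshadri constants and Okounkov bodies]{Seshadri constants and Okounkov bodies by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C20}
\keywords{Seshadri constant, Okounkov body, augmented base locus, restricted volume}

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Park--Shin that computes the Seshadri constant of a graded linear series from the simplices in its Okounkov bodies. The proof works with $n+1$ sections whose values lie near the vertices of the simplex. Earlier proofs quote a theorem of Ein--Lazarsfeld--Musta\c{t}\u{a}--Nakamaye--Popa on restricted volumes. We prove the statement that is needed by a dimension count and a test of nefness on curves. As a result, the theorem holds for all complete series in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

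The ground field $\Bbbk$ is algebraically closed, and its characteristic is restricted only where we say so. Let $X$ be a smooth projective variety of dimension $n\geq 1$, let $x\in X$ be a point, and let $V_\bullet$ be a graded linear series of an $\R$-divisor $D$. The construction of \cite{KK, LM} attaches an Okounkov body $\Delta_{Y_\bullet}(V_\bullet)\subseteq\R^n$ to each admissible flag $Y_\bullet$ centered at $x$. It also attaches an infinitesimal Okounkov body $\widetilde\Delta_{\widetilde Y_\bullet}(V_\bullet)$ to each flag $\widetilde Y_\bullet$ on the blow-up of $x$ that consists of the exceptional divisor and linear subspaces of it. Consider the standard and the inverted simplex
$$
\blacktriangle_t=\operatorname{conv}(\mathbf 0,t\be_1,\dots,t\be_n),\qquad
\widetilde\blacktriangle_t=\operatorname{conv}\big(\mathbf 0,t\be_1,t(\be_1+\be_2),\dots,t(\be_1+\be_n)\big).
$$
Let $\xi(V_\bullet;x)$ be the supremum of the $t\geq0$ such that $\blacktriangle_t\subseteq\Delta_{Y_\bullet}(V_\bullet)$ for some $Y_\bullet$. Define $\widetilde\xi(V_\bullet;x)$ in the same way from $\widetilde\blacktriangle_t$ and the infinitesimal bodies. An empty supremum is $0$. We compare these numbers with the Seshadri constant $\eps(V_\bullet;x)$.

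\begin{theorem}\label{main}
The relations
$$
\eps(V_\bullet;x)=\widetilde\xi(V_\bullet;x)\geq\xi(V_\bullet;x)
$$
hold under either of the following assumptions:
\begin{enumerate}
\item $(\cha\Bbbk\geq0)$ $V_\bullet$ is complete.
\item $(\cha\Bbbk=0)$ $V_\bullet$ is birational and $x$ is very general.
\end{enumerate}
\end{theorem}

This contains all four cases of the main theorem of Park--Shin \cite[Theorem 1.2]{PS}. In positive characteristic they prove (1) when $D$ is nef and big, or when $x$ is outside the augmented base locus $\bp(D)$. In characteristic zero, the equality in (1) goes back to K\"uronya--Lozovanu \cite{KL} and the inequality to Choi--Hyun--Park--Won \cite{CHPW}.

The proof in \cite{PS} uses the volume and slice formulas for Okounkov bodies, the description of the restricted base locus by asymptotic orders of vanishing, the theory of moving Seshadri constants, and Fujita approximation for graded series. The hardest case is $x\in\bp(D)$. For this case \cite{CHPW, KL, PS} all rely on the continuity theorems of Ein--Lazarsfeld--Musta\c{t}\u{a}--Nakamaye--Popa \cite[Theorems 5.7 and 6.2]{ELMNP2}, whose long proof uses multiplier ideals and Fujita approximation for restricted volumes.

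We use none of these results. What we need in the hardest case is the following theorem, which we prove directly. Here $h^0(X|Z,G)$ is the rank of the restriction map $H^0(X,\cO_X(G))\to H^0(Z,\cO_Z(G))$.

\begin{theorem}\label{restricted}
Let $Z$ be an irreducible component of $\bp(D)$, of dimension $d$, and let $A$ be an ample divisor. For $u>0$ put
$$
r_A(u)=\limsup_{m\to\infty}\ m^{-d}\,h^0\big(X|Z,\fl{mD}+\fl{um}A\big).
$$
Then $r_A(u)\to0$ as $u\to0$.
\end{theorem}

For rational $D$ and $u$ we have $\vol_{X|Z}(D+uA)\leq d!\,r_A(u)$, and over $\mathbb C$ Theorem \ref{restricted} is a form of \cite[Theorem 5.7]{ELMNP2}. In positive characteristic it is the missing ingredient pointed out in \cite[Remark 3.10]{PS} and \cite[Section 7.1]{Mu}, and we know of no earlier proof. The corresponding result for nef divisors is in \cite{CMM, Bi}. The weaker equality $\vol_{X|Z}(D)=0$ for line bundles is in \cite{BCL}.

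The proof of Theorem \ref{main} runs as follows. Both kinds of body come from monomial orders, so we treat them together. A simplex in the body gives $n+1$ sections with values near its vertices. In the complete case, differentiation moves these values onto the coordinate axes, and products of the derivatives then separate jets. The price is a small ample twist. Theorem \ref{restricted} shows that $x\notin\bp(D)$, and this lets us remove the twist. In the birational case, a failure to separate jets gives a linear differential equation satisfied by $V_m$. The derivatives of this equation leave too little room for the products of the $n+1$ sections.

Several of the ideas have appeared before. The description of infinitesimal bodies by a graded monomial order is used by Witt Nystr\"om \cite{WN}. Differentiation of sections, at a very general point or at the price of an ample twist, comes from \cite{EKL, ELN}. Fulger--Lozovanu \cite{FL} apply it to infinitesimal bodies. The main inequality in case (2) also follows from Ito's comparison theorem \cite{I1}, now available in all characteristics \cite[Theorem 3.2]{I2}. That theorem is proved by degeneration to monomial series and Khovanskii's theorem on semigroups. Our count of values in case (2) is the elementary core of the volume formula of \cite{KK, LM}. In the proof of Theorem \ref{restricted}, the plan of first finding sections of small order along $Z$ by counting is taken from \cite{N, ELMNP2}. Lemma \ref{glue}, which takes the place of vanishing theorems, is an algebraic analogue of the gluing of potentials by Collins--Tosatti \cite{CT}.

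Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:local} proves Theorem \ref{main}, using Theorem \ref{restricted} at one point. Section \ref{sec:restricted} proves Theorem \ref{restricted}, and needs only Lemma \ref{setup} from Section \ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Divisors other than $D$ are integral unless we say otherwise. Let $K=\Bbbk(X)$ and $L(G)=H^0(X,\cO_X(G))\subseteq K$. A graded linear series consists of subspaces $V_m\subseteq L(\fl{mD})$ with $V_mV_{m'}\subseteq V_{m+m'}$. It is \emph{complete} if $V_m=L(\fl{mD})$ for all $m$. It is \emph{birational} if $V_m$ maps $X$ birationally onto its image for $m\gg0$. We write $|\cdot|$ for the $\ell^1$-norm of a vector, and we put $\be_0=\mathbf 0$.

By \emph{coordinates at $x$} we mean generators $z_1,\dots,z_n$ of $\fm_x\subset\cO_{X,x}$. They define an \'etale map $U\to\mathbb A^n$ on a neighborhood $U$ of $x$. Hence there is a unique $\Bbbk$-algebra homomorphism
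$$
\Theta\colon K\longrightarrow K[[T_1,\dots,T_n]],\qquad \Theta(f)=\sum_\alpha(\partial^{(\alpha)}f)\,T^\alpha,
$$
with constant term the identity and $\Theta(z_i)=z_i+T_i$. The Hasse derivatives $\partial^{(\alpha)}$ preserve $\cO_U$. On power series expansions at $x$ they act by $\partial^{(\beta)}z^\alpha=\binom{\alpha}{\beta}z^{\alpha-\beta}$. In characteristic zero, $\partial^{(\alpha)}=\partial^\alpha/\alpha!$.

\subsection{Okounkov bodies}\label{subsec:bodies}
Fix coordinates at $x$ and a monomial order on $\Z^n_{\geq0}$. For $0\neq f\in\cO_{X,x}$, the \emph{value} $\nu(f)$ is the least exponent in the expansion of $f$. It is additive on products. We define $\nu$ on sections of line bundles through a local trivialization, and on $\R$-divisors through local equations and linearity. Put
$$
\Delta_\nu(V_\bullet)=\text{closure of }\Big\{\tfrac1m\,\nu(\dv s+mD)\ \Big|\ m\geq1,\ 0\neq s\in V_m\Big\}.
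$$
Multiplying sections shows that the set in braces is closed under midpoints, so $\Delta_\nu(V_\bullet)$ is convex. The vector $\nu(\dv s+mD)$ equals the value $\nu(s)$ of the section $s$ of $\cO_X(\fl{mD})$ if $D$ is integral. In general it also records the fractional part of $mD$, as is usual for $\R$-divisors (cf.\ \cite{KL}). The difference between the two is bounded independently of $m$ and $s$.

An admissible flag centered at $x$ has the form $Y_i=\{z_1=\dots=z_i=0\}$ in suitable coordinates. Its Okounkov body is $\Delta_\nu(V_\bullet)$ for the lexicographic order.

An infinitesimal flag is, for suitable $z$, the coordinate flag of $z_n,z_1/z_n,\dots,z_{n-1}/z_n$ on the blow-up. In these coordinates $z^\alpha$ has exponent
$$
\lambda(\alpha)=(\alpha_1+\dots+\alpha_n,\alpha_1,\dots,\alpha_{n-1}).
$$
The infinitesimal body is therefore $\lambda(\Delta_\nu(V_\bullet))$ for the graded lexicographic order. The linear map $\lambda$ is invertible and $\lambda(\blacktriangle_t)=\widetilde\blacktriangle_t$. So both $\xi$ and $\widetilde\xi$ measure inclusions $\blacktriangle_t\subseteq\Delta_\nu(V_\bullet)$.

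\subsection{Seshadri constants and base loci}\label{subsec:seshadri}
A space of sections of a line bundle \emph{separates $k$-jets} at $x$ if, in a local trivialization, it maps onto $\cO_{X,x}/\fm_x^{k+1}$. Let $s(V_m;x)\geq-1$ be the largest such $k$ for $V_m$. Then
$$
\eps(V_\bullet;x)=\limsup_{m\to\infty}\frac{s(V_m;x)}{m}.
$$
This number is nonnegative, and it is finite because $\dim V_m=O(m^n)$.

We write $\SB$ for the stable base locus of a $\Q$-divisor. Following \cite[Section 1]{ELMNP1}, $\bp(D)$ is the intersection of the sets $\SB(D-A)$, where $A$ runs over the ample $\R$-divisors such that $D-A$ is a $\Q$-divisor. It equals $\SB(D-A)$ whenever such an $A$ has small enough numerical class. Indeed, finitely many $A_i$ already give the intersection, and the $\Q$-divisors $A_i-A$ are ample for small $A$.

\section{From simplices to jets}\label{sec:local}

\subsection{Basic lemmas}

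\begin{lemma}\label{values}
Fix coordinates at $x$ and a monomial order.
\begin{enumerate}
\item Elements of $\cO_{X,x}$ with distinct values, all of norm at most $k$, are linearly independent modulo $\fm_x^{k+1}$.
\item If $\blacktriangle_t\subseteq\Delta_\nu(V_\bullet)$ and $\delta>0$, then there are arbitrarily large $p$ and sections $s_0,\dots,s_n\in V_p$ with $|\nu(s_i)-pt\be_i|\leq\delta p$.
\item We have $\widetilde\xi(V_\bullet;x)\geq\eps(V_\bullet;x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nontrivial linear combination has one of the given values, so it contains a monomial of degree at most $k$.

(2) Approximate each vertex by a point $\frac1m\nu(\dv s+mD)$, and raise the $n+1$ sections to powers that have a large common degree.

(3) We may assume $\eps=\eps(V_\bullet;x)>0$. If $V_m$ separates $k$-jets, it has sections with $k$-jets $1,z_1^k,\dots,z_n^k$. For the graded lexicographic order their values are $k\be_0,\dots,k\be_n$. Letting $m\to\infty$ and $k/m\to\eps$, we get $\blacktriangle_\eps\subseteq\Delta_\nu(V_\bullet)$.
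\end{proof}

By part (3) and Subsection \ref{subsec:bodies}, Theorem \ref{main} is reduced to the following implication, for every choice of coordinates and monomial order and every $t>0$:
\begin{equation}\tag{$\star$}\label{star}
\blacktriangle_t\subseteq\Delta_\nu(V_\bullet)\quad\Longrightarrow\quad\eps(V_\bullet;x)\geq t.
\end{equation}

The next lemma moves $D$ away from $x$ and bounds the poles created by differentiation.

\begin{lemma}\label{setup}
Fix coordinates $z$ at $x$. There are an effective ample divisor $A$ with $x\notin\Supp A$ and divisors $D_m$, $m\geq1$, supported in $\Supp A$, with the following properties. Write $L(m,j)=L(D_m+jA)\subseteq\cO_{X,x}$.
\begin{enumerate}
\item $D_m+A\sim\fl{mD}$ and $D_m+D_{m'}\leq D_{m+m'}$.
\item Both $\partial^{(\alpha)}$ and multiplication by $z^\alpha$ map $L(m,j)$ into $L(m,j+|\alpha|)$.
\item $\bp(D)\subseteq\SB(D_m)$ for all $m$. For some $q$, the base locus $\Bs|D_q-A|$ agrees with $\bp(D)$ outside $\Supp A$.
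\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=\sum a_iP_i$ with distinct prime divisors $P_i$, and choose $P_i'\sim P_i$ with support missing $x$. Choose an effective ample divisor missing $x$ whose support contains $X\setminus U$ and the supports of the $P_i'$. Let $A$ be a large multiple of it, and put
$$
D_m=\sum\fl{ma_i}P_i'-A.
$$
Part (1) holds because $\fl{(m+m')a_i}-\fl{ma_i}-\fl{m'a_i}\in\{0,1\}$.

For (3), note that $D_m-jA\sim m(D-A_{m,j})$, where $A_{m,j}=\frac1m\big((j+1)A+mD-\fl{mD}\big)$ is ample for all $j\geq0$. By Subsection \ref{subsec:seshadri}, $\bp(D)\subseteq\SB(D_m-jA)$, with equality for $j=1$ and large $m$. Fix such an $m$, choose $\ell$ with $\Bs|\ell(D_m-A)|=\bp(D)$, and put $q=\ell m$. This $q$ works, since $\ell(D_m-A)\leq D_q-A$.

For (2), we have $z_i\in L(A)$ once the multiple is large. It remains to find, for each component $P$ of $A$, a constant $b$ such that
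\begin{equation}\label{poles}
\ord_P\partial^{(\alpha)}f\geq\ord_Pf-b|\alpha|\qquad\text{for all $f\in K$ and all $\alpha$.}
\end{equation}
In characteristic zero this is clear, because each $\partial/\partial z_i$ is a rational vector field. In general it is an estimate of Eisenstein type, which follows from a change of coordinates.

Let $\cO=\cO_{X,P}$. Take coordinates $z'$ at a general point of $P$ such that $\varpi=z_1'$ defines $P$. Let $\Phi\colon K\to K[[T]]$ be the Taylor homomorphism with $\Phi(z_i')=z_i'+\varpi T_i$. It maps $\cO$ into $\cO[[T]]$ and $\varpi$ to $\varpi(1+T_1)$, so $\Phi(f)\in f\,\cO[[T]]$ for all $f\in K$. In particular, the coefficients of the tuple $\phi=\Phi(z)-z$ have bounded pole order. Its linear part $J$ is invertible over $K$. If $\psi$ is the compositional inverse of $\phi$, then $\Theta(f)=\Phi(f)\circ\psi$ by the uniqueness of $\Theta$. For large $a$, the tuple $\varpi^{-a}J^{-1}\phi(\varpi^aT)=T+\cdots$ has coefficients in $\cO$, and so has its inverse $\chi$. Hence $\psi(\varpi^bT)=\varpi^a\chi(\varpi^{b-a}J^{-1}T)$ has coefficients in $\cO$ for large $b$. This gives $\Theta(f)(\varpi^bT)\in f\,\cO[[T]]$, which is \eqref{poles}.
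\end{proof}

\subsection{Complete series}

\begin{proof}[Proof of Theorem \ref{main} (1)]
We prove \eqref{star}. With the notation of Lemma \ref{setup}, identify $V_m$ with $L(m,1)$. This amounts to a choice of local trivialization. Fix $0<\delta<t$, and take $s_0,\dots,s_n\in L(p,1)$ as in Lemma \ref{values} (2), with $\delta p\geq1$.

For $i\geq1$, let $k_i\geq(t-\delta)p$ be the $i$-th entry of $\nu(s_i)$, and let $k_0=0$. Put $\beta_i=\nu(s_i)-k_i\be_i$. Then $|\beta_i|\leq\delta p$ and $\binom{\nu(s_i)}{\beta_i}=1$. Hence, in any characteristic,
$$
f_i:=\partial^{(\beta_i)}s_i\in L(p,\fl{2\delta p})\quad\text{and}\quad\nu(f_i)=k_i\be_i .
$$
Let $m=\ell p$, and let $\alpha\in\Z^n_{\geq0}$ satisfy $|\alpha|\leq(t-\delta)m$. Write $\alpha_i=\ell_ik_i+\gamma_i$ with $0\leq\gamma_i<k_i$. Then $\ell_0:=\ell-\ell_1-\dots-\ell_n\geq0$, and the function
$$
z^\gamma f_0^{\ell_0}f_1^{\ell_1}\cdots f_n^{\ell_n}
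$$
has value $\alpha$. It lies in $L(m,\fl{3\delta m})$ as soon as $\delta m\geq k_1+\dots+k_n$. By Lemma \ref{values} (1),
\begin{equation}\label{jets}
L(m,\fl{3\delta m})\text{ separates $\fl{(t-\delta)m}$-jets at $x$ for infinitely many $m$.}
\end{equation}

Suppose that $x$ lies on a component $Z$ of $\bp(D)$ of dimension $d$. The length of $\cO_{Z,x}/\fm_x^{k+1}\cO_{Z,x}$ grows at least like $k^d/d!$. So \eqref{jets} gives $r_A(3\delta)\geq(t-\delta)^d/d!$ for all small $\delta$, contrary to Theorem \ref{restricted}. Thus $x\notin\bp(D)$.

By Lemma \ref{setup} (3), there is now an $f\in L(q,-1)$ with $f(x)\neq0$. We have
$$
f^j\,L(m,j)\subseteq L(m+qj,0)\subseteq V_{m+qj},
$$
and multiplication by a unit preserves separation of jets. Therefore \eqref{jets} yields $\eps(V_\bullet;x)\geq(t-\delta)/(1+3q\delta)$. Since $q$ does not depend on $\delta$, letting $\delta\to0$ proves \eqref{star}.
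\end{proof}

The same argument gives the ampleness criterion \cite[Theorem 1.1]{PS}, and it extends the description of $\bp(D)$ in \cite{CHPW, KL} to all characteristics.

\begin{corollary}
Let $V_\bullet$ be complete, and fix coordinates at $x$ and a monomial order. Then $x\notin\bp(D)$ if and only if $\blacktriangle_t\subseteq\Delta_\nu(V_\bullet)$ for some $t>0$. In particular, $D$ is ample if and only if this holds at every point.
\end{corollary}

\begin{proof}
We have just seen that a simplex forces $x\notin\bp(D)$. Conversely, if $x\notin\bp(D)$, take $f$ as above. The sections $f^\ell,(z_if)^\ell\in V_{\ell q}$, for $\ell\to\infty$, show that $\blacktriangle_{1/q}\subseteq\Delta_\nu(V_\bullet)$.
\end{proof}

\subsection{Birational series}
Let $\rho(m,k)$ be the rank of the $k$-jet map of $V_m$ at $x$. This rank is lower semicontinuous in the point. We use the assumption that $x$ is very general only in the following form: $x\notin\Supp D$, and each $\rho(m,k)$ takes its maximal value at $x$. Then $V_m\subseteq\cO_{X,x}$, and $\rho(m,k)$ is the rank over $K$ of the matrix $(\partial^{(\alpha)}s)$, where $|\alpha|\leq k$ and $s$ runs over a basis of $V_m$.

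\begin{proof}[Proof of Theorem \ref{main} (2)]
Suppose that \eqref{star} fails, and choose $\tau$ with $\eps(V_\bullet;x)<\tau<t$. Fix $0<\delta<t/2$, and take $s_0,\dots,s_n\in V_p$ as in Lemma \ref{values} (2).

We first bound the rank from below. The matrix with columns $\nu(s_i)-\nu(s_0)$, $1\leq i\leq n$, differs from $pt$ times the identity by a matrix of $\ell^1$-operator norm at most $2\delta p$. Its eigenvalues thus have modulus at least $(t-2\delta)p$. So its columns span a lattice of finite index at least $((t-2\delta)p)^n$ in $\Z^n$. Let $\Gamma\subseteq\Z^n_{\geq0}$ be a set of coset representatives. By birationality, every rational function is a quotient of two elements of some $V_m$. Taking a common denominator, we find $q$ and $0\neq g\in V_q$ with $gz^\gamma\in V_q$ for all $\gamma\in\Gamma$.

Put $m=\ell p+q$ and $k=\fl{(t+2\delta)m}$. The sections
$$
gz^\gamma s_0^{\ell_0}\cdots s_n^{\ell_n}\in V_m\qquad(\gamma\in\Gamma,\ \ell_0+\dots+\ell_n=\ell)
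$$
have distinct values, of norm at most $k$ when $\ell$ is large. By Lemma \ref{values} (1),
\begin{equation}\label{lower}
\rho(m,k)\geq\big((t-2\delta)p\big)^n\binom{\ell+n}{n}.
\end{equation}

We now bound it from above. For large $m$, the space $V_m$ does not separate $j$-jets at $x$, where $j=\fl{\tau m}$. Hence some nonzero operator $P=\sum_{|\alpha|\leq j}c_\alpha\partial^\alpha$ with $c_\alpha\in K$ annihilates $V_m$. So do the operators $\partial^\beta\circ P$ with $|\beta|\leq k-j$. They have order at most $k$. They are linearly independent over $K$, because principal symbols multiply in the polynomial ring over $K$. Thus
\begin{equation}\label{upper}
\rho(m,k)\leq\binom{k+n}{n}-\binom{k-j+n}{n}.
\end{equation}
Letting $\ell\to\infty$ in \eqref{lower} and \eqref{upper}, we obtain
$$
(t-2\delta)^n\leq(t+2\delta)^n-(t+2\delta-\tau)^n .
$$
This is false for small $\delta$.
\end{proof}

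\section{Restricted volumes}\label{sec:restricted}

To prove Theorem \ref{restricted}, we construct a section that is defined only on a base scheme. The following lemma shows that this is enough.

\begin{lemma}\label{glue}
Let $M$ be a divisor and $\fa$ an ideal sheaf such that $\fa\cdot\cO_X(M)$ is globally generated. Let $\sigma$ be a section of $\cO_X(M)$ over the subscheme defined by $\fa$, and let $y$ be a point of this subscheme with $\sigma(y)\neq0$. Then $y\notin\SB(M+A)$ for every ample divisor $A$.
\end{lemma}

\begin{proof}
Let $\mu\colon Y\to X$ be the blow-up of the zero scheme of $\sigma$, that is, of the ideal generated by $\fa$ and the local lifts of $\sigma$. This ideal is trivial at $y$, and its inverse image is an invertible ideal $\cO_Y(-E)$. Write $\fa\cdot\cO_Y=\fa'\cdot\cO_Y(-E)$ and $M'=\mu^*M-E$.

The local lifts of $\sigma$ become sections of $\cO_Y(M')$ that agree modulo $\fa'$ and generate $\cO_Y(M')$ modulo $\fa'$. So $M'$ is trivial on the zero locus of $\fa'$. Outside this locus $M'$ has no base points, since $\fa'\cdot\cO_Y(M')$ is globally generated. Hence $M'$ has nonnegative degree on every curve, so it is nef.

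For large $a$ the divisor $a\mu^*A-E$ is ample. Adding $aM'$, we see that $a\mu^*(M+A)-(a+1)E$ is ample. Some multiple of it has a section that does not vanish over $y$. The claim follows, since $y\notin\mu(E)$ and $\mu_*\cO_Y=\cO_X$.
\end{proof}

For a subvariety $Z$ with generic point $\eta$, let $\cI_Z^{(k)}$ be the ideal sheaf of functions whose germ at $\eta$ lies in $\fm_\eta^k$. It is trivial outside $Z$.

\begin{lemma}\label{symbolic}
Let $Z$ be an irreducible component of the zero locus of an ideal sheaf $\fc$. Then there are an integer $b\geq1$ and an effective divisor $G$ not containing $Z$ such that $\cI_Z^{(bh)}\cdot\cO_X(-hG)\subseteq\fc^h$ for all $h\geq1$.
\end{lemma}

\begin{proof}
Choose $b$ with $\fm_\eta^b\subseteq\fc_\eta$. In the sheaf of Noetherian algebras $\bigoplus_i\fc^i/\fc^{i+1}$, the kernel of localization at $\eta$ is an ideal generated by finitely many of its graded pieces. These are coherent sheaves whose supports miss $\eta$. So the whole kernel is annihilated by $\cO_X(-G)$ for some effective $G$ not containing $Z$. In other words, if $g$ is a local equation of $G$, $f\in\fc^i$ and $f_\eta\in\fc_\eta^{i+1}$, then $gf\in\fc^{i+1}$. Apply this $h$ times, starting with $i=0$ and $f\in\cI_Z^{(bh)}$.
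\end{proof}

\begin{proof}[Proof of Theorem \ref{restricted}]
Choose a smooth point $y$ of $Z$ and a very ample effective divisor $H$ missing $y$. Let $z_0=1$, and let $z_1,\dots,z_d$ be general among the elements of $L(H)$ that vanish at $y$. Then $z_1,\dots,z_d$ are coordinates on $Z$ at $y$. Moreover, the open sets $X_i$ on which $z_i$ generates $\cO_X(H)$, for $0\leq i\leq d$, cover $Z$. Let $w_1,\dots,w_c$ generate the ideal of $Z$ at $y$, where $c=n-d$.

Apply Lemma \ref{setup} to the coordinates $(z,w)$ at $y$, obtaining $A$, $D_m$ and $q$. It suffices to treat this $A$. Indeed, for any other ample $A'$, we have $r_{A'}(u)\leq r_A(iu)$ if $|iA-A'|$ is free. Let $\fc$ be the base ideal of $|D_q-A|$. By Lemma \ref{setup} (3), $Z$ is a component of its zero locus, so Lemma \ref{symbolic} provides $b$ and $G$. Since the coefficients of $\fl{mD}$ are $O(m)$, there is an integer $a\geq1$ such that $|amH-D_m|$ is free for all $m$.

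\medskip
\noindent\emph{Step 1: choice of constants.}
The function $r=r_A$ is finite and nondecreasing. Suppose that its limit $r_0$ at $0$ is positive. Choose $\theta>0$ with
$$
d\,\big(r(2\theta)-r_0\big)<r_0/2 .
$$
Choose an integer $\ell$ with $\ell\theta>a+1$, and put
$$
\kappa=3b\ell+1,\qquad F=3\ell(D_q-A-G)-(\ell\kappa+2)A .
$$
Choose $a'\geq1$ such that $|a'H+F|$ is free. Finally, choose $\delta>0$ so small that
$$
a'\delta<1,\qquad(\kappa+2)\delta<\theta,\qquad(d+1)\kappa^c\big(r((\kappa+2)\delta)-r_0\big)<r_0/2 .
$$

Given $m$, put $j=\fl{\delta m}+1$, $k=\kappa j$ and $e=\fl{\theta m}$. Let $R_1\subseteq R_2\subseteq R_3\subseteq\Bbbk[[z]]$ be the spaces obtained from
$$
L(m,j)\subseteq L(m,j+k)\subseteq L(m,j+k+e)
$$
by setting $w=0$, that is, by restricting to $Z$. Put $\rho_i=\dim R_i$. Let $m$ run through a sequence along which $\rho_1/m^d\to r(\delta)\geq r_0$. The upper limits of $\rho_2/m^d$ and $\rho_3/m^d$ are at most $r((\kappa+2)\delta)$ and $r(2\theta)$, respectively. We can therefore fix one $m$ for which
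\begin{equation}\label{choice}
\rho_1-d(\rho_3-\rho_1)>(d+1)\kappa^c(\rho_2-\rho_1)\qquad\text{and}\qquad\ell e\geq am+a'j .
\end{equation}

\medskip
\noindent\emph{Step 2: a dimension count.}
We claim that there are functions
\begin{equation}\label{claim}
f_0,\dots,f_d\in\sum_{|\beta|<k}w^\beta L(m,2j)\quad\text{with}\quad f_0\notin(w),\quad f_i\equiv z_i^ef_0\bmod(w)^{k-j}.
\end{equation}
Let $W=\sum_{|\beta|<k}w^\beta L(m,j)$, and let $\overline W$ be its image in $\Bbbk[[z,w]]/(w)^k$. The coefficient of $w^\beta$ in a function $f$ is $(\partial_w^{(\beta)}f)|_{w=0}$. By Lemma \ref{setup} (2), it follows that
$$
\overline W\subseteq Q:=\bigoplus_{|\beta|<k}R_2\,w^\beta .
$$
Let $f$ run over lifts to $L(m,j)$ of a basis of $R_1$. The products $w^\beta f$ with $|\beta|<k$ are linearly independent in $\overline W$, as their terms of lowest order in $w$ show. Hence
$$
\dim Q/\overline W\leq\binom{k+c}{c}(\rho_2-\rho_1)\leq\binom{j+c}{c}\kappa^c(\rho_2-\rho_1).
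$$
Let $R'=\{f\in R_2\mid z_i^ef\in R_2\text{ for }1\leq i\leq d\}$. This is the kernel of a linear map $R_2\to(R_3/R_2)^d$, so $\dim R'\geq\rho_1-d(\rho_3-\rho_1)$. By \eqref{choice}, the source of the linear map
$$
\bigoplus_{|\beta|\leq j}R'\,w^\beta\longrightarrow(Q/\overline W)^{d+1},\qquad\varphi\longmapsto(z_0^e\varphi,\dots,z_d^e\varphi),
$$
has larger dimension than the target. So there are $\varphi\neq0$ in the source and $g_0,\dots,g_d\in W$ with $g_i\equiv z_i^e\varphi\bmod(w)^k$. Let $w^\gamma$ be a monomial that occurs in $\varphi$, and put $f_i=\partial_w^{(\gamma)}g_i$. Since $|\gamma|\leq j$, we have $f_i\equiv z_i^e\,\partial_w^{(\gamma)}\varphi\bmod(w)^{k-j}$. Also $\partial_w^{(\gamma)}\varphi\notin(w)$. Together with the Leibniz rule and Lemma \ref{setup} (2), this proves \eqref{claim}.

\medskip
\noindent\emph{Step 3: gluing.}
Let $N=D_m+2jA$, let $\fb$ be the base ideal of $|N|$, and let $h=3\ell j$, so that $k-j=bh$. Put
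$$
M=\ell N+h(D_q-A),\qquad\fa=\fb^\ell\fc^h .
$$
Then $\fa\cdot\cO_X(M)$ is globally generated.

We have $w^\beta\in L(kA)$ for $|\beta|<k$. So \eqref{claim} shows that $\tau_i=f_i/z_i^e$ is a section of $\fb\cdot\cO_X(N+kA-eH)$ over $X_i$. Complete the open cover by $X_\infty=X\setminus Z$, and put $\tau_\infty=0$. By \eqref{claim} again, the differences $\tau_i-\tau_{i'}$ lie in $\cI_Z^{(bh)}$ on the overlaps, where we omit the twists from the notation. Factoring out $\tau_i-\tau_{i'}$ gives
\begin{equation}\label{powers}
\tau_i^\ell-\tau_{i'}^\ell\in\cI_Z^{(bh)}\,\fb^{\ell-1}.
\end{equation}

Let $g$ be the section of $\cO_X(G)$ that defines $G$. Since $\rho_1>0$, there is a section $s$ of $\cO_X(N)$ that does not vanish identically on $Z$. The divisor
$$
M-hG-N-\ell(N+kA-eH)=\ell eH-D_m+jF
$$
is base point free by the second inequality in \eqref{choice}. So it also has a section $s'$ that does not vanish identically on $Z$. The products
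$$
\sigma_i=s'g^hs\,\tau_i^\ell
$$
are sections of $\cO_X(M)$ over the sets $X_i$. As $s$ lies in $\fb$, Lemma \ref{symbolic} and \eqref{powers} show that they agree modulo $\fb^\ell\fc^h=\fa$. They therefore define a section of $\cO_X(M)$ over the subscheme defined by $\fa$. This section is nonzero at a general point of $Z$, because $f_0\notin(w)$.

By Lemma \ref{glue}, $Z\not\subseteq\SB(M+A)$. On the other hand, Lemma \ref{setup} (1) gives
$$
M+A\leq D_{\ell m+hq}+(2\ell j-h+1)A\leq D_{\ell m+hq}.
$$
All these divisors are supported in $\Supp A$, which does not contain $Z$. Hence $Z\not\subseteq\SB(D_{\ell m+hq})$. Since $Z\subseteq\bp(D)$, this contradicts Lemma \ref{setup} (3). Therefore $r_0=0$.
\end{proof}

\end{document}
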